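\documentclass[a4paper, 12pt]{article}
\usepackage{enumerate, theorem}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[height=22.5cm, width=15cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\tilde{\mathcal{A}}}
\newcommand{\Ah}{\hat{\mathcal{A}}}
\newcommand{\Ag}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\parag}[1]{\paragraph{\sc{#1.}}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Polynomial relations of optimal degree for\\ monogenic regular (a,b)-modules.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract.}
By the structure theorems of D.~Barlet, a regular (a,b)-module of rank $k$ with one generator is defined by a single relation involving finitely many parameters. The degrees in his normal form grow with the integral differences between the roots of the Bernstein polynomial. We prove that the relation can always be taken to be a polynomial in $a$ and $b$ of total degree at most $2k-1$, whatever these roots are, and that this bound is optimal for every $k$. If the relation is also required to be monic of degree $k$ in $a$, then degree $3k-3$ always suffices, and degree $2k-1$ suffices for the general module with any given Bernstein polynomial. We deduce that every such module comes from a Fuchsian operator of order $2k-1$ on the projective line.

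\bigskip

AMS Classification : 32S25, 32S40, 34M35.

\bigskip

Key words : vanishing periods, (a,b)-modules, frescos, Bernstein polynomial, normal forms.

\tableofcontents

\section{Introduction}

This article is about the size of the equation which governs a vanishing period
$$ s \mapsto \int_{\gamma_s} \frac{\omega}{df} .$$
Multiplication by $s$ and integration from the origin act on the asymptotic expansion of such an integral. Denoted by $a$ and $b$, they give an action of the algebra
$$ \A := \Big\{ \sum_{n\geq 0} P_n(a)\, b^n,\ P_n \in \C[z] \Big\}, \qquad ab - ba = b^2 .$$
An (a,b)-module is a left $\A$-module which is free of finite rank over $\C[[b]]$. It is {\bf regular} if it embeds in an (a,b)-module $E'$ with $aE' \subset bE'$, and {\bf monogenic} if one element generates it over $\A$. The module generated by a vanishing period has both properties. In rank one the only such modules are the $E_\mu := \A/\A(a-\mu b)$, so we assume throughout that the rank $k$ is at least $2$.

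\smallskip

Barlet [B.09] proved two structure theorems for a monogenic regular (a,b)-module $E$. According to the first, the annihilator of a generator is generated by an element $P_E + b^2R$. Here the Bernstein element $P_E$ is homogeneous of degree $k$ and encodes the Bernstein polynomial, while $R$ is a formal series. According to the second, a suitable generator has the defining relation
$$ (a-\lambda_1 b)S_1^{-1}(a-\lambda_2 b) \cdots S_{k-1}^{-1}(a-\lambda_k b), \qquad S_j \in \C[b], \quad \deg S_j \leq k-j+m_j ,$$
where $m_j$ is the largest of the numbers $\lambda_h - \lambda_j$, $h>j$, which lie in $\mathbb{N}$, and $m_j=-1$ if there is none.

The second theorem was later developed into canonical forms for themes ([B.11], [B.15]) and versal families of frescos ([B.12]). A finite determination theorem for all regular (a,b)-modules is proved in [B.07]. In all these results the degrees depend on the integral differences between the exponents, and they are unbounded already in rank $2$. For truncation of a given relation this cannot be avoided: a term of arbitrarily large degree may change the isomorphism class (proposition \ref{normal}). We show that the dependence disappears when the generator is chosen differently.

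\bigskip

Our results are the following.

\smallskip

The main theorem (\ref{main}) states that {\em every monogenic regular (a,b)-module of rank $k$ is isomorphic to $\A/\A x$, where}
$$ x = (1-cb)^{k-1}P_E + b^2R, \qquad c \in \C, $$
{\em is a polynomial in $(a,b)$ of total degree at most $2k-1$, and $R$ has degree less than $k$ in $a$.} Degree $2k-2$ is enough unless the roots of the Bernstein polynomial are simple and all congruent modulo $\mathbb{Z}$. Both bounds are optimal for every $k$, even among geometric modules (proposition \ref{optimal}).

\smallskip

The second theorem (\ref{monic}) removes the factor $(1-cb)^{k-1}$. The element $P_E + b^2R$ itself can always be made a polynomial of degree at most $3k-3$, and of degree at most $2k-1$ for the general module with any prescribed Bernstein polynomial. We do not know whether $2k-1$ always suffices under this extra normalization.

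\smallskip

Finally, theorem \ref{fuchs} realizes each of these modules at the origin by a Fuchsian operator of order $2k-1$ on $\mathbb{P}^1$. Polynomial equations for particular periods are computed in [B.09] and [B.21], and the last paragraph of [B.09] suggests studying such global objects.

\bigskip

Here is the idea of the proof. Multiplying $P_E$ by the unit $(1-b)^{k-1}$ does not change the module which it defines. But adding to this product a polynomial $w$ of small degree amounts to adding to $P_E$ the series $(1-b)^{1-k}w$, which has terms in every degree. Lagrange interpolation shows that these series give all infinitesimal deformations of $P_E$ by terms of higher degree. The homothety $(a,b) \mapsto (ca,cb)$ then turns this local statement into a global one.

Combining transversality with a contracting action of $\C^*$ is a standard device in singularity theory. The degree by degree reduction of paragraph 3.1 is classical as well. Its first step is in [B.09], \S 3.3, and Tanny and Yakovenko [T.-Y.15] use the same scheme for a different equivalence of Fuchsian operators, with degrees which again depend on the resonances. A precedent for controlling resonances of any size by coefficients of bounded degree is the theorem of Feigin, Frenkel and Rybnikov [F.-F.-R.10] that the no-monodromy conditions form a regular sequence on a certain space of opers. That theorem concerns the monodromy alone, whereas our modules have moduli even without resonance, and we do not use it. The only result on (a,b)-modules that we need is the first structure theorem of [B.09], recalled in \ref{barlet}.

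\section{Multiples of a homogeneous element.}

\subsection{Left and right multiples.}

Let $\Ag_n$ be the space of homogeneous elements of degree $n$, with basis $b^{n-j}a^j$, $0 \leq j \leq n$. Put
$$ \Ah := \prod_{n \geq 0} \Ag_n \supset \A, \qquad \m^n := \prod_{j \geq n} \Ag_j, \qquad \m := \m^1 .$$
The $\m^n$ are two-sided ideals of the algebra $\Ah$, and every element outside $\m$ is invertible in $\Ah$. A {\bf polynomial} is a finite sum of homogeneous elements. Unless otherwise stated, degree means total degree in $(a,b)$.

As in [B.09], we compute with $\theta := b^{-1}a$. Since $\theta b = b(\theta+1)$, we have for $Q \in \C[z]$
\begin{equation}\label{comm}
Q(\theta)\, b^d = b^d\, Q(\theta+d), \qquad a^j = b^j\, \theta(\theta+1)\cdots(\theta+j-1).
\end{equation}
Thus $\Ag_n$ consists of the elements $b^nQ(\theta)$ with $\deg Q \leq n$, and $\deg Q$ is the degree in $a$ of such an element.

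\smallskip

From now on we fix $P \in \Ag_k$, monic in $a$, and write
$$ P = b^kB(\theta), \qquad B(z) = \prod_{i=1}^k (z-\mu_i), \qquad \Re \mu_1 \leq \dots \leq \Re \mu_k .$$
The roots may be multiple. For $d \geq 1$ let $r_d$ be the degree of $\gcd(B(z),B(z+d))$. Let $p$ be the largest positive integer which is a difference of two roots, with $p := 0$ if there is none, and put
$$ \nu := \max(k-2,\,p). $$

\begin{prop}\label{codim}
For $d \geq 1$ the codimension of $\Ag_dP + P\Ag_d$ in $\Ag_{k+d}$ equals $\max(k-1-d,\, r_d)$. It vanishes for $d > \nu$, and it does not vanish for $d=\nu$ if $\nu \geq 1$. The sum $\tau$ of these codimensions is at most $(k-1)^2$.
\end{prop}

\parag{Proof} Identify $\Ag_{k+d}$ with the polynomials in $z$ of degree at most $k+d$. By (\ref{comm}), $\Ag_dP$ consists of all those which are multiples of $B$, and $P\Ag_d$ consists of the $B(z+d)q(z)$ with $\deg q \leq d$. Such a product is divisible by $B$ exactly when $q$ is divisible by $B/\gcd(B(z),B(z+d))$, which has degree $k-r_d$. So the image of $P\Ag_d$ in $\C[z]/(B)$ has dimension $\min(d+1,k-r_d)$, and the formula follows.

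The sum of the $r_d$ is at most the number of pairs $(i,j)$ with $\mu_j - \mu_i \in \mathbb{N}^*$. Hence $\tau \leq \frac{1}{2}(k-1)(k-2) + \frac{1}{2}k(k-1) = (k-1)^2$. $\hfill \blacksquare$

\subsection{Filtration by the roots and interpolation.}

For $D \in \mathbb{N} \cup \{\infty\}$ put
$$ W_D := \Big\{ \sum_{d=1}^{D} b^{k+d}Q_d(\theta),\ \deg Q_d \leq k-1 \Big\} .$$
By (\ref{comm}), these are the elements $b^2R$ where $R$ has degree at most $k-1$ in $a$ and all its terms have total degree between $k-1$ and $k+D-2$. For finite $D$ we denote by $\Pol_D$ the span of $b, b^2, \dots, b^D$. We write $\delta := b\,\frac{d}{db}$, acting on $\C[[b]]$.

Put $N_0 := 1$ and $N_i(z) := (z-\mu_1)\cdots(z-\mu_i)$. For $0 \leq i \leq k$ let $\F_i$ be the set of elements $\sum_{d \geq 1} b^{k+d}Q_d(\theta)$ of $\m^{k+1}$ such that $N_i$ divides every $Q_d$. Then
$$ \m^{k+1} = \F_0 \supset \F_1 \supset \dots \supset \F_k = \m P .$$
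For $1 \leq i \leq k$ define a linear map $\rho_i : \F_{i-1} \to b\,\C[[b]]$ by
$$ \rho_i\Big( \sum_{d\geq 1} b^{k+d}q_d(\theta)N_{i-1}(\theta) \Big) := \sum_{d \geq 1} q_d(\mu_i)\,b^d .$$

\begin{lemma}\label{rho}
Let $1 \leq i \leq k$.
\begin{enumerate}[1)]
\item The kernel of $\rho_i$ is $\F_i$. So a subspace $\T$ of $\m^{k+1}$ which contains $\F_i$ and satisfies $\rho_i(\T \cap \F_{i-1}) = b\,\C[[b]]$ contains $\F_{i-1}$.
\item The image under $\rho_i$ of $W_D \cap \F_{i-1}$ contains $\Pol_D$. For $d \geq 1$ the image of $\m^{k+d} \cap \F_{i-1}$ contains $b^d\,\C[[b]]$.
\item Let $x = \sum_{n \geq 0} b^{k+n}Q_n(\theta) \in \m^k$, and let $f \in \C[[b]]$ be divisible by $b^{\max(1,i-1)}$. Then $xfN_{i-1}(\theta)$ lies in $x\m \cap \F_{i-1}$, and
$$ \rho_i\big(xfN_{i-1}(\theta)\big) = \sum_{n \geq 0} b^n\, Q_n(\delta+\mu_i)f .$$
\end{enumerate}
\end{lemma}

\parag{Proof} The polynomial $q_dN_{i-1}$ is divisible by $N_i$ if and only if $q_d(\mu_i)=0$, which gives 1). Assertion 2) follows from $\rho_i(b^kgN_{i-1}(\theta)) = g$ for $g \in b\,\C[[b]]$.

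For 3), write $f = \sum f_db^d$. The hypothesis gives $fN_{i-1}(\theta) \in \m$, and by (\ref{comm})
$$ xfN_{i-1}(\theta) = \sum_{n,d} f_d\, b^{k+n+d}\, Q_n(\theta+d)N_{i-1}(\theta). $$
Its image under $\rho_i$ is $\sum_{n,d} f_d\,Q_n(\mu_i+d)\,b^{n+d}$, as claimed. $\hfill \blacksquare$

\bigskip

For a finite set $J \subset \mathbb{N}^*$, let $\Omega_J$ be the space of series in $b\,\C[[b]]$ which have no term $b^n$ with $n \in J$. In the next lemma only the number of elements of $J$ matters, and their size does not. This is the source of all our uniform bounds.

\begin{lemma}[Interpolation]\label{interp}
If $J$ has at most $D$ elements, then
$$ \Pol_D + (1-b)^D\,\Omega_J = b\,\C[[b]] .$$
\end{lemma}

\parag{Proof} The case $D=0$ is clear. For $1 \leq j \leq D$ we have $b^j(1-b)^{D-j} \in \Pol_D$, so the space $(1-b)^{-D}\Pol_D$ contains
$$ \frac{b^j}{(1-b)^j} = \sum_{n \geq 1} \binom{n-1}{j-1}\, b^n .$$
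It therefore contains $\sum_{n\geq 1}\varphi(n)b^n$ for every polynomial $\varphi$ of degree less than $D$. The values of $\varphi$ on $J$ can be prescribed arbitrarily. Hence $(1-b)^{-D}\Pol_D + \Omega_J = b\,\C[[b]]$, and we multiply this equality by $(1-b)^D$. $\hfill \blacksquare$

\section{The structure theorems in bounded degree.}

\subsection{Preamble.}

\begin{thm}[{Barlet, [B.09] theorem 3.2.1}]\label{barlet}
Let $I$ be a left ideal of $\A$. The quotient $E = \A/I$ is a regular (a,b)-module of rank $k$ if and only if $I = \A(P_E + w)$ for some $P_E \in \Ag_k$ monic in $a$ and some $w \in W_\infty$. In that case $P_E = (-b)^kB_E(-\theta)$, where $B_E$ is the Bernstein polynomial of $E$.
\end{thm}

One calls $P_E$ the {\bf Bernstein element} of $E$, and $P_E+w$ the {\bf characteristic element} of $I$. When $P_E = P$, the roots of $B_E$ are the $-\mu_i$. The module is {\bf geometric} (a fresco) when the $\mu_i$ are positive rational numbers.

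\begin{defn}
Put $X := P + \m^{k+1}$, and $E(x) := \Ah/\Ah x$ for $x \in X$. Two elements $x, x'$ of $X$ are {\bf equivalent}, written $x \sim x'$, if $x' = uxv$ with $u,v \in 1+\m$.
\end{defn}

\begin{lemma}\label{equiv}
For $x \in X$, $E(x)$ is a monogenic regular (a,b)-module with Bernstein element $P$. If $x \in P + W_\infty$ it is isomorphic to $\A/\A x$, so every monogenic regular (a,b)-module with Bernstein element $P$ is of this form. The (a,b)-modules $E(x)$ and $E(x')$ are isomorphic if and only if $x \sim x'$.
\end{lemma}

\parag{Proof} Division by $B$ shows that $\Ag_n$ is the direct sum of $\Ag_{n-k}P$ (zero if $n<k$) and of the subspace of elements of degree less than $k$ in $a$. Working by increasing degrees, we write every $y \in \m^n$ uniquely as $qx + r$, where $q \in \Ah$ and $r$ has degree less than $k$ in $a$; moreover $r \in \m^n$. So $1, a, \dots, a^{k-1}$ is a $\C[[b]]$-basis of $E(x)$, and
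\begin{equation}\label{adic}
\m^{n+k-1}E(x) \subset b^nE(x) \quad \text{for all } n .
\end{equation}

If $x \in P + W_\infty$, the map $\A/\A x \to E(x)$ is a surjection between free $\C[[b]]$-modules of rank $k$, by theorem \ref{barlet}, hence an isomorphism. For any $x \in X$, dividing $y = x-P$ gives $(1-q)x = P + r$ with $q \in \m$ and $r \in W_\infty$. Thus $E(x) = E(P+r)$, and the first two assertions follow from theorem \ref{barlet}.

By (\ref{adic}), an $\A$-linear isomorphism $E(x') \to E(x)$ is $\Ah$-linear. It sends $1$ to the class of an element $v \notin \m$, and after multiplying by a constant we may assume $v \in 1+\m$. Then $x'v = ux$ for some $u \in \Ah$, and the terms of degree $k$ show that $u \in 1+\m$. Conversely, if $x'v = ux$ with $u,v \in 1+\m$, right multiplication by $v$ induces an isomorphism $E(x') \to E(x)$. $\hfill \blacksquare$

\bigskip

For each $d \geq 1$ choose a complement $V_d$ of $\Ag_dP + P\Ag_d$ in $\Ag_{k+d}$. By proposition \ref{codim}, $V := \bigoplus_d V_d$ has dimension $\tau$. Let $\pi : \m^{k+1} \to V$ be the projection with kernel $\m P + P\m$.

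\begin{prop}\label{normal}
There is a map $F : X \to V$ with the following properties.
\begin{enumerate}[1)]
\item $x \sim P + F(x)$ for all $x \in X$.
\item $F(x)$ is a polynomial function of the class of $x$ modulo $\m^{k+\nu+1}$. We have $F(P)=0$, and the differential of $F$ at $P$ is $\pi$.
\end{enumerate}
Moreover:
\begin{enumerate}[1)]
\setcounter{enumi}{2}
\item $\m^{k+\nu+1} \subset \m x + x\m$ for all $x \in X$.
\item If $y \in V$ and $P + y \sim P$, then $y=0$.
\end{enumerate}
In particular the terms of $x$ of degree at most $k+\nu$ determine $E(x)$, and if $\nu \geq 1$ no smaller degree has this property for all $x \in X$.
\end{prop}

\parag{Proof} Choose linear maps $\alpha_d, \beta_d : \Ag_{k+d} \to \Ag_d$ such that
$$ y = \alpha_d(y)P + P\beta_d(y) + \pi(y) \quad \text{for all } y \in \Ag_{k+d}. $$
Put $x^{(0)} := x$ and
$$ x^{(d)} := \big(1-\alpha_d(y)\big)\,x^{(d-1)}\,\big(1-\beta_d(y)\big), $$
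where $y$ is the term of degree $k+d$ of $x^{(d-1)}$. This step replaces $y$ by $\pi(y)$ and leaves the lower terms unchanged. The products of the left factors and of the right factors converge in $1+\m$. So the limit of the $x^{(d)}$ is equivalent to $x$, and it has the form $P+F(x)$ with $F(x) \in V$.

The term of degree $k+d$ of $F(x)$ is a polynomial in the terms of $x$ of degree at most $k+d$, and it is zero for $d > \nu$. To first order in $x-P$, step $d$ changes only the term of degree $k+d$. This proves 1) and 2).

Let $d>\nu$ and $y \in \m^{k+d}$, and let $y'$ be the term of degree $k+d$ of $y$. Then $y - \alpha_d(y')x - x\beta_d(y')$ lies in $\m^{k+d+1}$. Iterating and summing gives 3).

For 4), suppose that $(P+y)v = uP$ with $u,v \in 1+\m$ and $y \neq 0$. Let $y_{k+d} \in V_d$ be the lowest nonzero term of $y$. In degree $k+d$ we get $y_{k+d} = u_dP - Pv_d$, contrary to the choice of $V_d$.

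The last assertion follows from 1) and 2), and from 4) applied to a nonzero element of $V_\nu$. $\hfill \blacksquare$

\subsection{A transversality criterion.}

\begin{defn}
A subspace $W$ of $\m^{k+1}$ is {\bf transversal} at $x_0 \in X$ if
$$ W + \m x_0 + x_0\m = \m^{k+1} .$$
\end{defn}

For $c \in \C^*$ let $\sigma_c$ be the automorphism of the algebra $\Ah$ which is multiplication by $c^n$ on $\Ag_n$. For $x \in \m^k$ put $x^{[c]} := c^{-k}\sigma_c(x)$. This defines an action of $\C^*$ which preserves $X$ and the relation $\sim$.

\begin{prop}\label{criterion}
Let $W \subset \m^{k+1}$ be spanned by finitely many homogeneous elements. Assume that $W$ is transversal at an element $x_0$ which is equivalent to $P$. Then for every $x \in X$, and every $c$ of sufficiently large modulus, there is $w \in W$ such that $x \sim x_0^{[c]} + w$.
\end{prop}

\parag{Proof} Write $x_0 = uPv$ with $u,v \in 1+\m$. Since $\m$ is a two-sided ideal, we have $u^{-1}(\m x_0 + x_0\m)v^{-1} = \m P + P\m$. So transversality is equivalent to
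\begin{equation}\label{onto}
\pi(u^{-1}Wv^{-1}) = V .
\end{equation}
Define $G : W \to V$ by $G(w) := F(P + u^{-1}wv^{-1})$. By proposition \ref{normal}, $G$ is a polynomial map, $G(0)=0$, and $x_0 + w \sim P + G(w)$. By (\ref{onto}) its differential at $0$ is surjective. Hence $G(W)$ contains a neighbourhood of $0$ in $V$.

Let $x \in X$. When $t \to 0$, $F(x^{[t]})$ tends to $F(P) = 0$. So for small $t \neq 0$ there is $w' \in W$ with $G(w') = F(x^{[t]})$, and then $x^{[t]} \sim x_0 + w'$. Acting by $c := 1/t$ we obtain $x \sim x_0^{[c]} + (w')^{[c]}$. Finally $(w')^{[c]} \in W$, because $W$ is spanned by homogeneous elements. $\hfill \blacksquare$

\parag{Remark} The choice $x_0 = P$ forces $W$ to contain an element of degree $k+\nu$ as soon as $\nu \geq 1$. The gain will come from using other points in the equivalence class of $P$. $\hfill \square$

\subsection{The main theorem.}

\begin{thm}\label{main}
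Let $E$ be a monogenic regular (a,b)-module of rank $k \geq 2$. Put $D := k-1$ if the roots of its Bernstein polynomial are simple and all congruent modulo $\mathbb{Z}$, and let $D$ be either $k-1$ or $k-2$ otherwise. Then, for every $c \in \C$ of sufficiently large modulus, $E$ has a generator whose annihilator is $\A x$ with
$$ x = (1-cb)^D\,P_E + b^2R .$$
Here $R$ is a polynomial of degree at most $k-1$ in $a$, all of whose terms have total degree between $k-1$ and $k+D-2$. In particular $x$ is a polynomial of total degree at most $k+D \leq 2k-1$.
\end{thm}

The proof rests on the following lemma, in which $P = P_E$ and $D$ is as in the theorem.

\begin{lemma}\label{trans1}
The space $W_D$ is transversal at $x_0 := (1-b)^DP$.
\end{lemma}

\parag{Proof} For $1 \leq i \leq k$ put
$$ J_i := \{ d \in \mathbb{N}^* \ / \ d \leq i-2 \ \text{ or } \ B(\mu_i+d) = 0 \} .$$
An equality $\mu_i + d = \mu_j$ with $d \geq 1$ forces $j>i$, by the ordering of the roots. So $J_i$ has at most $(i-2)+(k-i) = k-2$ elements when $i \geq 2$. The set $J_1$ has at most $k-1$ elements, with equality only if the roots are simple and all congruent modulo $\mathbb{Z}$. In all cases $J_i$ has at most $D$ elements.

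Let $\T := W_D + \m x_0 + x_0\m$. It contains $\m x_0 = \m P = \F_k$. Every $f \in \Omega_{J_i}$ is divisible by $b^{\max(1,i-1)}$, so lemma \ref{rho} gives $x_0fN_{i-1}(\theta) \in \T \cap \F_{i-1}$ and
$$ \rho_i\big(x_0fN_{i-1}(\theta)\big) = (1-b)^D\,B(\delta+\mu_i)f .$$
The operator $B(\delta+\mu_i)$ multiplies $b^d$ by $B(\mu_i+d)$, which is nonzero for $d \geq 1$ outside $J_i$. It is therefore a bijection of $\Omega_{J_i}$. Using lemmas \ref{rho} and \ref{interp}, we obtain
$$ \rho_i(\T \cap \F_{i-1}) \supset \Pol_D + (1-b)^D\,\Omega_{J_i} = b\,\C[[b]] .$$
By descending induction on $i$, $\T$ contains $\F_0 = \m^{k+1}$. $\hfill \blacksquare$

\parag{Proof of the theorem} By lemma \ref{equiv}, $E \simeq E(y)$ for some $y \in X$. The element $x_0 = (1-b)^DP$ is equivalent to $P$, and $x_0^{[c]} = (1-cb)^DP$. For $|c|$ large, lemma \ref{trans1} and proposition \ref{criterion} give $w \in W_D$ such that
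$$ y \sim x := (1-cb)^DP + w .$$
Now $(1-cb)^D$ is invertible in $\C[[b]] \subset \A$, and $(1-cb)^{-D}x$ lies in $P + W_\infty$. So lemma \ref{equiv} gives $E \simeq E(x) \simeq \A/\A x$. By the definition of $W_D$, we have $w = b^2R$ with $R$ as stated. $\hfill \blacksquare$

\parag{Remark} The space $\m x_0 + x_0\m$ has codimension $\tau$ in $\m^{k+1}$. So one can select $\tau$ of the monomials $b^ja^i$ of $W_D$ which span a space transversal at $x_0$, and proposition \ref{criterion} applies to this space. Thus $b^2R$ can be taken to be a combination of $\tau \leq (k-1)^2$ monomials which depend only on $P_E$ and $D$. $\hfill \square$

\subsection{Optimality.}

\begin{prop}\label{optimal}
Let $2 \leq m \leq k$, and assume that $B$ vanishes at $\mu, \mu+1, \dots, \mu+m-1$. Put $n := k+m-1$ and $E := E(P + b^n)$. Let $\mathcal{R}$ be one of the algebras $\A$, $\Ah$. If $x$ is a polynomial such that the $\mathcal{R}$-modules $\mathcal{R}/\mathcal{R}x$ and $E$ are isomorphic, then $x$ has degree at least $n$.
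\end{prop}

\parag{Proof} Put $y := P + b^n \in P + W_\infty$. By lemma \ref{equiv}, $E \simeq \mathcal{R}/\mathcal{R}y$. Consider $M := E_\mu = \C[[b]]e$, with $ae = \mu be$. We have $Pb^je = B(\mu+j)\,b^{k+j}e$, which is zero for $0 \leq j \leq m-1$. Therefore
\begin{equation}\label{corner}
y\,Se \equiv S(0)\,b^ne \pmod{b^{n+1}M} \qquad \text{for all } S \in \C[[b]] .
\end{equation}
In particular $y$ acts by zero on $M/b^nM$, so ${\rm Hom}_{\mathcal{R}}(E,M/b^nM)$ has dimension $n$.

This space is also isomorphic to the kernel of $x$ on $M/b^nM$. So $x$ acts by zero on this quotient, and $xe \in b^nM$. Suppose that $x$ has degree less than $n$. Then $xe$ is a combination of $e, be, \dots, b^{n-1}e$, hence $xe=0$. This gives a surjective morphism $E \to M$. It sends the class of $1$ in $\mathcal{R}/\mathcal{R}y$ to an element $Se$ with $S(0) \neq 0$ and $y\,Se=0$, which contradicts (\ref{corner}). $\hfill \blacksquare$

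\bigskip

The case $m=k$ shows that the bound $2k-1$ of theorem \ref{main} cannot be lowered, even if no particular shape is imposed on $x$. By (\ref{comm}), the roots attached to $P = (a-\lambda b)^k$ are $\lambda-k+1, \dots, \lambda$. So an explicit example is
$$ \A\big/\A\big((a-\lambda b)^k + b^{2k-1}\big), $$
and it is geometric for rational $\lambda > k-1$.

For $k \geq 3$, take $m=k-1$, with $\mu$ positive and rational and with last root $\mu+\frac{1}{2}$. This shows that the second bound $2k-2$ is optimal too. For $k=2$ that bound equals the rank, so it cannot be lowered either.

\subsection{Polynomial characteristic elements.}

The characteristic element of the ideal found in theorem \ref{main} is $P_E + (1-cb)^{-D}b^2R$, whose coefficients are rational in $b$. We now look for one which is a polynomial. Let $X_\nu$ be the finite dimensional affine space of classes of elements of $X$ modulo $\m^{k+\nu+1}$. By proposition \ref{normal}, $E(x)$ depends only on the class of $x$ in $X_\nu$.

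\begin{thm}\label{monic}
Let $P$ be any homogeneous element of degree $k \geq 2$, monic in $a$.
\begin{enumerate}[1)]
\item Every monogenic regular (a,b)-module with Bernstein element $P$ has a generator whose annihilator has a polynomial characteristic element $P + b^2R$ of degree at most $3k-3$.
\item For all $x$ in a nonempty Zariski open subset of $X_\nu$, the module $E(x)$ has such a generator with $P+b^2R$ of degree at most $2k-1$.
\end{enumerate}
\end{thm}

Both assertions will follow from the next lemma.

\begin{lemma}\label{trans2}
Let $l \geq 1$, $h := b^l(1-b)^{k-2}$ and $D := l+k-2$. For $T \in \C^*$ put
$$ x_T := P + T\,b^k\,h\,N_{k-1}(\theta) \in P + W_D .$$
Then $W_D$ is transversal at $x_T$ for all but finitely many $T$. If $l \geq k-1$, then $x_T \sim P$.
\end{lemma}

\parag{Proof} Put $\T := W_D + \m x_T + x_T\m$. By proposition \ref{normal}, $\T$ contains $\m^{k+\nu+1}$. Note that $B(\mu_k+d) \neq 0$ for all $d \geq 1$.

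\smallskip

{\em First step: $\F_{k-1} \subset \T$.} By descending induction on $d$, it suffices to prove the following for each $d \geq 1$: every element of
$$ \F_{k-1} \cap \Ag_{k+d} = \Ag_dP \oplus \C\, b^{k+d}N_{k-1}(\theta) $$
is congruent modulo $\m^{k+d+1}$ to an element of $\T \cap \F_{k-1}$.

For $y \in \Ag_d$, the element $yx_T$ lies in $\T \cap \F_{k-1}$ and is congruent to $yP$. If $d \leq k-2$, then $b^{k+d}N_{k-1}(\theta)$ lies in $W_D$. If $d \geq k-1$, then $x_T\,b^dN_{k-1}(\theta)$ lies in $\T \cap \F_{k-1}$, and its lowest term is
$$ b^{k+d}B(\theta+d)N_{k-1}(\theta) \equiv B(\mu_k+d)\,b^{k+d}N_{k-1}(\theta) \pmod{\Ag_dP}. $$
This proves the first step.

\smallskip

{\em Second step: the maps $\rho_i$ for $1 \leq i \leq k-1$.} Put
$$ J'_i := \{ d \in \mathbb{N}^* \ / \ d \leq i-2 \ \text{ or } \ N_{k-1}(\mu_i+d) = 0 \} .$$
This set has at most $\max(i-2,0) + (k-1-i) \leq k-2$ elements. For $f \in \Omega_{J'_i}$, lemma \ref{rho} gives
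$$ \rho_i\big(x_TfN_{i-1}(\theta)\big) = (\delta + \mu_i - \mu_k + Th)\,g, \qquad g := N_{k-1}(\delta+\mu_i)f ,$$
and $g$ runs through all of $\Omega_{J'_i}$ with $f$. The space $\rho_i(\T \cap \F_{i-1})$ also contains $\Pol_D$ and $b^{\nu+1}\C[[b]]$. So it equals $b\,\C[[b]]$ provided that, for $\varepsilon = 1/T$, the linear map
$$ \Pol_D \times \Omega_{J'_i} \to b\,\C[[b]]\big/b^{\nu+1}\C[[b]], \qquad (r,g) \mapsto r + hg + \varepsilon(\delta+\mu_i-\mu_k)g $$
is surjective.

Lemma \ref{interp} with the exponent $k-2$, multiplied by $b^l$, gives
$$ b^l\,\Pol_{k-2} + h\,\Omega_{J'_i} = b^{l+1}\C[[b]] .$$
As $\Pol_D = \Pol_l + b^l\,\Pol_{k-2}$, the map is surjective for $\varepsilon = 0$. Its target has finite dimension and its minors are polynomials in $\varepsilon$, so it is surjective for all but finitely many $\varepsilon$. With the first step and lemma \ref{rho}, this proves transversality.

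\smallskip

{\em Third step: $x_T \sim P$ when $l \geq k-1$.} For $f \in b^{k-1}\C[[b]]$ put $v := 1 + fN_{k-1}(\theta)$, an element of $1+\m$. Then $x_Tv - P$ lies in $\F_{k-1}$, and
$$ \rho_k(x_Tv - P) = Th + \big( B(\delta+\mu_k) + Th\,N_{k-1}(\delta+\mu_k) \big)f .$$
The operator in parentheses sends $b^d$ to $B(\mu_k+d)b^d$ plus higher terms. It is therefore a bijection of $b^{k-1}\C[[b]]$, a space which contains $Th$. So we can choose $f$ such that $x_Tv - P \in \F_k = \m P$. This means that $x_Tv = uP$ with $u \in 1+\m$. $\hfill \blacksquare$

\parag{Proof of the theorem} For 1), take $l = k-1$, so that $D = 2k-3$, and choose $T$ such that $W_D$ is transversal at $x_T$. Since $x_T \sim P$ and $x_T^{[c]} \in P+W_D$, proposition \ref{criterion} shows that every element of $X$ is equivalent to an element of $P + W_{2k-3}$. Such an element is a characteristic element of degree at most $3k-3$, and we conclude by lemma \ref{equiv}.

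For 2), take $l=1$, so that $D = k-1$, and choose $T$ in the same way. Consider the polynomial map
$$ (\m/\m^{\nu+1}) \times W_{k-1} \times (\m/\m^{\nu+1}) \to X_\nu, \qquad (u,w,v) \mapsto (1+u)(x_T+w)(1+v) .$$
By transversality its differential at the origin is surjective. So its image contains a nonempty Zariski open set. By proposition \ref{normal}, any $x$ whose class lies in this image is equivalent to an element of $P + W_{k-1}$. $\hfill \blacksquare$

\section{Monogenic regular (a,b)-modules and Fuchsian equations.}

\subsection{The global realization theorem.}

Since $b^{-1}a - ab^{-1} = 1$, we may put $a = s$ and $b^{-1} = \partial_s$. If $x$ is a polynomial of degree $n$, then $b^{-n}x$ is a differential operator in $s$ with polynomial coefficients. The module $\Ah/\Ah x$ is the localization at $s=0$ considered in [B.09], \S 5.3.

\begin{thm}\label{fuchs}
Let $E$ be a monogenic regular (a,b)-module of rank $k \geq 2$, and let $n := 2k-1$. There is a polynomial $x$ of degree $n$ such that $E \simeq \Ah/\Ah x$ and such that $b^{-n}x$ is a Fuchsian operator of order $n$ on $\mathbb{P}^1$, with leading coefficient
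$$ s^k(s-s_1)\cdots(s-s_{k-1}), $$
where the $s_j$ are distinct and nonzero.
\end{thm}

\parag{Proof} Take $P = P_E$, and let $u$ run through the affine space $1 + \Ag_1 + \dots + \Ag_{k-1}$. By (\ref{onto}), $W_{k-1}$ is transversal at $uP$ if and only if $\pi(u^{-1}W_{k-1}) = V$. Each term of $u^{-1}$ depends polynomially on $u$, so this is a Zariski open condition. It holds for $u = (1-b)^{k-1}$ by lemma \ref{trans1}. Hence it holds for some $u$ whose reduction $u_0(a)$ modulo $b$ has degree $k-1$ and simple roots. These roots are nonzero because $u_0(0)=1$.

Proposition \ref{criterion} gives $E \simeq E(x)$ with $x = \sigma_c(u)P + w$ and $w \in W_{k-1}$. Modulo $b$ we have $x \equiv u_0(ca)\,a^k$. Write $x = \sum c_{ij}\,b^ja^i$, where $k \leq i+j \leq n$. Then
$$ b^{-n}x = \sum c_{ij}\,\partial_s^{\,n-j}s^i = \sum_{j=0}^n g_j(s)\,\partial_s^{\,n-j}, \qquad g_0(s) = u_0(cs)\,s^k .$$
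By the Leibniz rule, $g_j$ contains only monomials $s^i$ with $k-j \leq i \leq n-j$. These are the Fuchs conditions at $0$ and at $\infty$. At the simple zeros of $g_0$ the Fuchs conditions hold automatically. It remains to divide $x$ by the leading coefficient of $g_0$. $\hfill \blacksquare$

\bigskip

By proposition \ref{optimal} with $\mathcal{R} = \Ah$, the degree $2k-1$ is optimal here as well.

\section{Examples.}

\subsection{Rank two.}

Let $B(z) = (z-\mu)(z-\mu-p)$ with $p \in \mathbb{N}^*$. We can take $V = \C\, b^{p+2}$, so every $x \in X$ is equivalent to some $P + \gamma\, b^{p+2}$. This is the one-parameter family in the classification of [B.93].

To compute $\gamma$, let $x$ act on $E_\mu = \C[[b]]e$. As $Pb^ne = n(n-p)b^{n+2}e$, there is a series $S$ with $S(0)=1$, unique modulo $b^p$, such that $x\,Se \in b^{p+2}E_\mu$. The coefficient of $b^{p+2}e$ in $x\,Se$ does not depend on the choice of $S$, and it is unchanged when $x$ is replaced by an equivalent element. So it equals $\gamma$.

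For $x = P + \beta b^3$ the coefficients of $S$ satisfy $n(p-n)S_n = \beta S_{n-1}$ for $1 \leq n \leq p-1$, and $\gamma = \beta S_{p-1}$. Therefore
$$ P + \beta\, b^3 \ \sim \ P + \frac{\beta^p}{((p-1)!)^2}\; b^{p+2} .$$
A cubic term thus produces every value of an invariant of degree $p+2$. This is the classical computation of the logarithmic term for Bessel's equation of integral order.

\subsection{Rank three.}

Let $k=3$ and $x_0 = (1-b)^2P$. In the proof of lemma \ref{trans1}, the sets $J_2$ and $J_3$ have at most one element. Since $b/(1-b)^2 = \sum_{n \geq 1} n\,b^n$, for $i=2,3$ the space $\Pol_2$ can be replaced by $\Pol_1$. So $W_1 + \C\, b^5$ is already transversal at $x_0$. Every monogenic regular (a,b)-module of rank $3$ is therefore defined by a relation
$$ (1-cb)^2P_E + \alpha_1\,b^2a^2 + \alpha_2\,b^3a + \alpha_3\,b^4 + \alpha_4\,b^5 .$$

When the roots of $B$ are $\mu$, $\mu+p_1$, $\mu+p_1+p_2$ with integers $p_1,p_2 \geq 2$, the normal form of proposition \ref{normal} has $\tau = 4$ parameters. They lie in the degrees $4$, $3+p_1$, $3+p_2$ and $3+p_1+p_2$.

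\subsection{Final comment.}

Theorem \ref{main} and proposition \ref{optimal} show that the smallest degree of a polynomial relation which suffices for all modules of rank $k$ is exactly $2k-1$. For relations which are also monic of degree $k$ in $a$ our answer is incomplete when $k \geq 3$: we only place the smallest sufficient degree between $2k-1$ and $3k-3$.

The gap comes from lemma \ref{trans2}. The value $l=1$ gives transversality in degree $2k-1$, but we need $l \geq k-1$ to know that the base point is equivalent to $P$. By proposition \ref{criterion}, the gap would be closed by finding, for each $P$, one element of $P + W_{k-1}$ which is equivalent to $P$ and at which $W_{k-1}$ is transversal.

\section{References.}

\begin{itemize}

\item{[B.93]} Barlet, D. {\it Th\'eorie des (a,b)-modules I}, in Complex Analysis and Geometry, Plenum Press (1993), p. 1-43.

\item{[B.07]} Barlet, D. {\it Finite determination of regular (a,b)-modules}, arXiv:0704.2995.

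\item{[B.09]} Barlet, D. {\it P\'eriodes \'evanescentes et (a,b)-modules monog\`enes}, arXiv:0901.1953.

\item{[B.11]} Barlet, D. {\it The theme of a vanishing period}, arXiv:1110.1353.

\item{[B.12]} Barlet, D. {\it Construction of quasi-invariant holomorphic parameters for the Gauss-Manin connection of a holomorphic map to a curve (second version)}, arXiv:1203.5990.

\item{[B.15]} Barlet, D. {\it Holomorphic families of $[\lambda]$-primitive themes}, arXiv:1508.02979.

\item{[B.21]} Barlet, D. {\it Algebraic differential equations of periods integrals}, arXiv:2101.09955.

\item{[F.-F.-R.10]} Feigin, B., Frenkel, E. and Rybnikov, L. {\it Opers with irregular singularity and spectra of the shift of argument subalgebra}, Duke Math. J. 155 (2010); arXiv:0712.1183.

\item{[T.-Y.15]} Tanny, S. and Yakovenko, S. {\it On local Weyl equivalence of higher order Fuchsian equations}, Arnold Math. J. 1 (2015); arXiv:1412.7830.

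\end{itemize}

\end{document}
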